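\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\biboptions{numbers,sort&compress}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hurwitztheorem}{Hurwitz's theorem}
\newtheorem*{pringsheimtheorem}{Pringsheim's theorem}
\numberwithin{equation}{section}

\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hbar}{\overline{\mathbb H}}
\newcommand{\TT}{\mathscr T}
\allowdisplaybreaks[2]

\begin{document}

\begin{frontmatter}

\title{The exact range of Hurwitz stability for extended Tur\'an
expressions of Laguerre and related polynomials}
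\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real parameters $\alpha>-1$ for which the extended
Tur\'an expressions of order $n$ of the reflected Laguerre polynomials
$L_j^{(\alpha)}(-x)$ are weakly Hurwitz stable for every starting index.
They form the set $\{0,1,\ldots,n-1\}\cup(n-1,\infty)$.
Shi recently settled the case of integer $\alpha$, as part of a theorem on
first-order differential recurrences. We turn the Laguerre part of that
theorem into a necessary and sufficient condition, both for each fixed
order and for all orders at once, and we exclude nontrivial zeros on the
boundary line. We also prove stability of all orders for a new range of
recurrences, which contains the Lah polynomials and the monic Laguerre
polynomials with arbitrary parameter $\alpha>-1$.
\end{abstract}

\begin{keyword}
Hurwitz stability \sep Laguerre polynomial \sep Lah polynomial
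\sep Tur\'an expression \sep Rankin--Cohen bracket
\MSC[2020] 30C15 \sep 33C45 \sep 05A15
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\mathcal P=(P_j(x))_{j\geq0}$ be a sequence of polynomials.
Chasse, Grabarek and Visontai \cite{CGV} attached to it the
\emph{extended Tur\'an expressions}
\begin{align}\label{eq:turan}
\TT_{m,n}(\mathcal P;x)
=\sum_{j=0}^{2n}\frac{(-1)^{n+j}}{j!(2n-j)!}P_{m+j}(x)P_{m+2n-j}(x),
\qquad m\geq0,\ n\geq1.
\end{align}
We call $n$ the order and $m$ the starting index. Order one gives the
classical expression $P_{m+1}^2-P_mP_{m+2}$. A polynomial is called
\emph{weakly Hurwitz stable} when it does not vanish at any point of the
open right half-plane.

Stability criteria for order one, covering the Bell and Lah polynomials
among others, can be found in \cite{CGV,DZ24,DZ21}. Gao and Liu
\cite{GaoLiu} and Ding, Newton and Zeng \cite{DNZ} treated more general
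differences of two products, and Shi and Xiao \cite{ShiXiao} proved Fisk's
conjecture on Hankel determinants of the polynomials $L_j(-x)$.
For arbitrary order, three conjectures were made in \cite{CGV}. Shi
\cite{Shi} proved those on the Bell and Laguerre polynomials, and Newton and
Zeng \cite{NZ} proved the one on the Bessel polynomials.

The work closest to ours is \cite{Shi}. Let $P_0(x)=1$ and
\begin{align}\label{eq:rec}
(1+\sigma j)P_{j+1}(x)
=\bigl(a_2+\rho j+b_2(x+\lambda)\bigr)P_j(x)+a_1(x+\lambda)D_xP_j(x),
\end{align}
where $a_1,b_2>0$ and $a_2,\lambda,\sigma,\rho\geq0$.
By \cite[Theorem~1.1]{Shi}, no $\TT_{m,n}(\mathcal P;x)$ vanishes in
$\Rea x>-\lambda$ if either $\sigma=\rho=0$, or
\begin{align}\label{eq:shi}
\sigma>0,\qquad \rho=a_1,\qquad a_2/a_1-1/\sigma\in\mathbb Z_{\geq0}.
\end{align}
The recurrence in \cite{Shi} has two more parameters $b_1$ and $\tau$, but
that theorem allows them to be nonzero only when $\sigma=\rho=0$. So
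\eqref{eq:rec} contains all of its remaining cases.

It is natural to ask what happens without the integrality condition in
\eqref{eq:shi}, and for other values of $\rho$. Put
\begin{align*}
W_n=\{0,1,\ldots,n-1\}\cup(n-1,\infty).
\end{align*}
We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $\mathcal P$ be given by \eqref{eq:rec} with $P_0(x)=1$, where
$a_1,b_2>0$ and $a_2,\lambda,\sigma,\rho\geq0$.
\begin{enumerate}
\item[\rm(i)] Let $\sigma>0$ and $\rho=a_1$, put $\nu=a_2/a_1-1/\sigma$,
and fix $n\geq1$. If $\nu\in W_n$, then
\begin{align}\label{eq:strict}
\TT_{m,n}(\mathcal P;x)\neq0\quad\text{whenever }\Rea x\geq-\lambda
\text{ and }x\neq-\lambda,
\end{align}
for every $m\geq0$. If $\nu\notin W_n$, then $\TT_{0,n}(\mathcal P;x)$ has
a zero in $\Rea x>-\lambda$.
\item[\rm(ii)] Let $\sigma>0$. Then all the polynomials
$\TT_{m,n}(\mathcal P;x)$, $m\geq0$, $n\geq1$, are free of zeros in
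$\Rea x>-\lambda$ if and only if \eqref{eq:shi} holds.
\item[\rm(iii)] Let $\sigma=0$ and $\rho\geq a_1$. Then \eqref{eq:strict}
holds for all $m\geq0$ and $n\geq1$.
\end{enumerate}
\end{theorem}

Part (i) contains the case \eqref{eq:shi} of Shi's theorem, with a stronger
conclusion, and adds the whole half-line $\nu>n-1$. The set $W_n$ has the
same shape as the set of exponents in the FitzGerald--Horn theorem on
Hadamard powers \cite{FH}.

Together with Shi's result for $\sigma=\rho=0$, the theorem decides whether
stability holds for all $m$ and $n$ for every recurrence \eqref{eq:rec}
outside the range $\sigma=0$, $0<\rho<a_1$. We have not been able to settle
that range, and we prove nothing new for $b_1>0$ or $\tau>0$.
Table~\ref{tab:families} gives some examples. In it,
$(c)_j=c(c+1)\cdots(c+j-1)$ and
\begin{align*}
L_j^{(\alpha)}(-x)=\sum_{k=0}^j\binom{j+\alpha}{j-k}\frac{x^k}{k!},
\qquad \alpha>-1.
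\end{align*}

\begin{table}[htbp]
\caption{Examples for Theorem~\ref{thm:main}. The last column says when
$\TT_{m,n}$ is weakly Hurwitz stable for every $m\geq0$.}
\label{tab:families}
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lcl@{}}
\hline
Polynomial & $(a_1,a_2,b_2,\lambda,\sigma,\rho)$ & Stability\\
\hline
$L_j^{(\alpha)}(-x)$ & $(1,\alpha+1,1,0,1,1)$ & iff $\alpha\in W_n$\\
$j!\,L_j^{(\alpha)}(-x)/(c)_j$, $c>0$ & $c^{-1}(1,\alpha+1,1,0,1,1)$
 & iff $\alpha+1-c\in W_n$\\
$j!\,L_j^{(\alpha)}(-x)$ & $(1,\alpha+1,1,0,0,1)$ & all $n$\\
Lah polynomial & $(1,0,1,0,0,1)$ & all $n$\\
$r$-Lah polynomial & $(1,2r,1,0,0,1)$ & all $n$\\
Generalized Stirling polynomial \cite{HsuShiue}, $\rho\geq a_1$
 & $(a_1,a_2,1,0,0,\rho)$ & all $n$\\
\hline
\end{tabular}
\end{table}

The first and third rows show that the normalization of the Laguerre
polynomials matters.

\begin{corollary}\label{cor:laguerre}
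Let $\alpha>-1$ and $n\geq1$.
The extended Tur\'an expressions of order $n$ of
$(L_j^{(\alpha)}(-x))_{j\geq0}$ are weakly Hurwitz stable for all $m\geq0$
if and only if $\alpha$ is an integer or $\alpha>n-1$. In the latter case
all their zeros have negative real part. Those of
$(j!\,L_j^{(\alpha)}(-x))_{j\geq0}$ are weakly Hurwitz stable for all
$\alpha$, $m$ and $n$.
\end{corollary}

This follows from parts (i) and (iii), and from formula
\eqref{eq:constant} below for the value at $x=0$.

We write $\HH=\{y:\Rea y>0\}$ and $\HH^*=\Hbar\setminus\{0\}$. Powers and
arguments are always principal. Two classical theorems will be needed; see
\cite{BB} and \cite[\S7.21]{Titchmarsh}.

\begin{hurwitztheorem}
A locally uniform limit of holomorphic functions without zeros on a domain
in $\mathbb C^d$ either has no zeros there or vanishes identically.
\end{hurwitztheorem}

\begin{pringsheimtheorem}
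If a power series with nonnegative coefficients has radius of convergence
$R\in(0,\infty)$, then $R$ is a singular point of its sum.
\end{pringsheimtheorem}

We also use two elementary facts about a weakly Hurwitz stable polynomial
$p$.
\begin{enumerate}
\item[(F1)] We have $\Rea(p'/p)\geq0$ at each point of $\Hbar$ where
$p\neq0$. The inequality is strict in $\HH$ if $p$ is not constant.
\item[(F2)] If $p$ is real, of even degree, and has positive leading
coefficient, then it is a positive multiple of a product of factors
$y^2+by+b'$ with $b,b'\geq0$. Hence its coefficients are nonnegative. If
also $p(0)\neq0$, then the coefficients of $1,y^2,\ldots,y^{\deg p}$ are
positive.
\end{enumerate}

In Section~\ref{sec:i} we express $\TT_{m,n}$ through a power of a
second-order operator in two variables and deduce part (i).
Section~\ref{sec:ii} obtains part (ii) from the signs of two coefficients.
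Section~\ref{sec:iii} proves part (iii) by a different method, based on
Green's formula in a half-plane.

\section{Proof of Theorem~\ref{thm:main}~(i)}\label{sec:i}

\subsection{A bidifferential formula}

Throughout the paper we put
\begin{align*}
y=b_2(x+\lambda)/a_1,\qquad \theta=yD_y,
\end{align*}
and regard $P_j$ and $\TT_{m,n}$ as polynomials in $y$. Then
\eqref{eq:strict} says that $\TT_{m,n}$ has no zeros in $\HH^*$.
Since $e^{-y}\theta e^y=\theta+y$ as operators, \eqref{eq:rec} gives
\begin{align}\label{eq:operator}
e^yP_j=\prod_{i=0}^{j-1}\frac{a_2+\rho i+a_1\theta}{1+\sigma i}\,e^y
=\sum_{k\geq0}\pi_j(k)\frac{y^k}{k!},
\qquad
\pi_j(k)=\prod_{i=0}^{j-1}\frac{a_2+\rho i+a_1k}{1+\sigma i}.
\end{align}
When $\rho>0$ we set $g=a_2/\rho$ and $\kappa=a_1/\rho$. When $\sigma>0$ we
set $c=1/\sigma$. When both are positive we set $\nu=g-c$, which agrees
with the theorem if $\rho=a_1$.

The first lemma is well known.

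\begin{lemma}\label{lem:real}
Let $\rho>0$. Then $\Phi(y):=(g+\kappa\theta)_m\,e^y$ equals $e^yq(y)$,
where $q$ is a polynomial of degree $m$ with all its zeros in
$(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $q=\prod_i(y+r_i)$ with $r_i\geq0$, and let $\gamma\geq0$. Then
\begin{align*}
(\gamma+\theta)(e^yq)=ye^yq\cdot
\Bigl(1+\frac{\gamma}{y}+\sum_i\frac1{y+r_i}\Bigr).
\end{align*}
The last factor is positive for $y>0$. For nonreal $y$ it is either nonreal
or equal to $1$. The lemma follows by induction on $m$.
\end{proof}

We shall need the identity
\begin{align}\label{eq:alt}
\sum_{i=0}^{2k}\frac{(-1)^{k+i}}{i!(2k-i)!(b)_i(b)_{2k-i}}
=\frac1{k!(b)_k(b)_{2k}},\qquad b>0,
\end{align}
which also appears in \cite{Shi}. It is obtained by comparing the
coefficients of $z^{2k}$ in
$(1-z)^{b+2k-1}(1+z)^{b+2k-1}=(1-z^2)^{b+2k-1}$.
If $\sigma>0$, then $P_j$ has leading term $(a_1y/\sigma)^j/(c)_j$. So, by
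\eqref{eq:alt} with $b=c+m$, the polynomial $\TT_{m,n}$ has degree $2m+2n$
and positive leading coefficient.

For $C>0$ define
\begin{align*}
\mathcal B_{C,n}=\sum_{j=0}^{2n}
\frac{(-1)^{n+j}\,\partial_u^j\partial_v^{2n-j}}{j!(2n-j)!(C)_j(C)_{2n-j}},
\qquad
B_{C,n}(\alpha,\beta)=\mathcal B_{C,n}(u^\alpha v^\beta)\big|_{u=v=1}.
\end{align*}
Up to a constant, this is the Rankin--Cohen bracket of weights $(C,C)$; see
\cite{Zagier}. Note that $B_{C,n}(\alpha,\beta)=B_{C,n}(\beta,\alpha)$.

\begin{lemma}\label{lem:double}
Let $\sigma,\rho>0$ and $C=c+m$. Then
\begin{align}\label{eq:double}
e^{2y}\TT_{m,n}=\frac{(\rho/\sigma)^{2m+2n}}{(c)_m^2}
\sum_{k,l\geq0}(g+\kappa k)_m(g+\kappa l)_m\,
B_{C,n}(\nu+\kappa k,\nu+\kappa l)\frac{y^{k+l}}{k!\,l!}.
\end{align}
\end{lemma}

\begin{proof}
By Kummer's transformation
${}_1F_1(C+\alpha;C;t)=e^t\,{}_1F_1(-\alpha;C;-t)$
\cite[(13.2.39)]{DLMF},
\begin{align*}
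B_{C,n}(\alpha,\beta)
&=(-1)^n[t^{2n}]\,{}_1F_1(-\alpha;C;t)\,{}_1F_1(-\beta;C;-t)\\
&=(-1)^n[t^{2n}]\,{}_1F_1(C+\alpha;C;-t)\,{}_1F_1(C+\beta;C;t)\\
&=\sum_{j=0}^{2n}
\frac{(-1)^{n+j}(C+\alpha)_j(C+\beta)_{2n-j}}{j!(2n-j)!(C)_j(C)_{2n-j}}.
\end{align*}
Now insert \eqref{eq:operator} in \eqref{eq:turan} and use
\begin{align*}
\pi_{m+j}(k)=\Bigl(\frac\rho\sigma\Bigr)^{m+j}
\frac{(g+\kappa k)_m}{(c)_m}\,\frac{(C+\nu+\kappa k)_j}{(C)_j}.
\tag*{\qedhere}
\end{align*}
\end{proof}

Put $\xi=u+v$ and $\eta=uv$. For a parameter $\mu$, define on symmetric
holomorphic functions of $(u,v)$ the operator
\begin{align}\label{eq:box}
\Box=\partial_u\partial_v+(\mu-1)\frac{\partial_v-\partial_u}{u-v}
=\partial_u\partial_v+(\mu-1)\partial_\eta
=\partial_\xi^2+\xi\partial_\xi\partial_\eta+\eta\partial_\eta^2
+\mu\partial_\eta.
\end{align}
It lowers degrees by two and commutes with the translations
$(u,v)\mapsto(u+h,v+h)$. For integer $2\mu$ it is, up to a factor, the wave
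operator in dimension $2\mu$ acting on functions that are radial in space.
The next lemma is a form of the familiar link between Rankin--Cohen
brackets and powers of such operators.

\begin{lemma}\label{lem:bracket}
Let $C>0$ and $\mu=C+n$. Let $F$ be symmetric and holomorphic near $(1,1)$,
and write $F(1+u,1+v)=\sum f_{i,l}\,\xi^i\eta^l$. Then
\begin{align}\label{eq:bracket}
(\mathcal B_{C,n}F)(1,1)
=\frac1{(C)_n^2}\sum_{k=0}^n\frac{(2k)!}{k!(\mu)_k}f_{2k,n-k}
=\frac{(\Box^nF)(1,1)}{n!(C)_n(C)_{2n}}.
\end{align}
\end{lemma}

\begin{proof}
Translate $(1,1)$ to the origin. Only the homogeneous part of degree $2n$
contributes, so it suffices to consider $\xi^{2k}\eta^l$ with $k+l=n$.
By \eqref{eq:alt} with $b=C+l$,
\begin{align*}
\mathcal B_{C,n}(\xi^{2k}\eta^l)
=\sum_{i=0}^{2k}\binom{2k}{i}\frac{(-1)^{k+i}}{(C)_{l+i}(C)_{l+2k-i}}
=\frac{(2k)!}{k!(C)_n(C)_{n+k}}=\frac{(2k)!}{k!(C)_n^2(\mu)_k}.
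\end{align*}
On the other hand, \eqref{eq:box} gives
\begin{align*}
\Box(\xi^{2k}\eta^l)=2k(2k-1)\xi^{2k-2}\eta^l
+l(\mu+2k+l-1)\xi^{2k}\eta^{l-1}.
\end{align*}
Since $k(\mu+k-1)+l(\mu+2k+l-1)=(k+l)(\mu+k+l-1)$, induction on $k+l$ with
$\mu$ fixed yields
\begin{align*}
\Box^{k+l}(\xi^{2k}\eta^l)=\frac{(k+l)!(2k)!}{k!}(\mu+k)_l.
\end{align*}
For $k+l=n$ we have $(\mu+k)_l=(\mu)_n/(\mu)_k$ and
$(C)_{2n}=(C)_n(\mu)_n$. This proves \eqref{eq:bracket}.
\end{proof}

Let $E=u\partial_u+v\partial_v$. The product rule gives, for real $\gamma$,
\begin{align}\label{eq:R}
\Box(\eta^\gamma F)=\eta^{\gamma-1}\mathscr R_\gamma F,\qquad
\mathscr R_\gamma=\gamma(\gamma+\mu-1+E)+\eta\Box.
\end{align}
The operator $\mathscr R_\gamma$ commutes with the dilations
$(u,v)\mapsto(yu,yv)$. Taking $F=1$ in \eqref{eq:R} and iterating, we get
from Lemma~\ref{lem:bracket} that
\begin{align}\label{eq:constant}
B_{C,n}(\nu,\nu)=\binom{\nu}{n}\frac{(C+\nu)_n}{(C)_n(C)_{2n}}.
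\end{align}
By \eqref{eq:double}, the value of $\TT_{m,n}$ at $y=0$ is a positive
multiple of $B_{c+m,n}(\nu,\nu)$ whenever $\sigma,\rho,a_2>0$.

\subsection{Operators that preserve stability}

In this subsection $\mu\geq1$. The first step of the next proof is a case
of the Lieb--Sokal lemma \cite{LS}. Product formulas have been used before
to show that a semigroup preserves stability, for instance in \cite{BBL};
see also \cite{LiuZhang} for another such semigroup on symmetric
polynomials.

\begin{lemma}\label{lem:heat}
If a symmetric polynomial $Q\in\mathbb C[u,v]$ has no zeros in $\HH^2$,
then neither has $e^{\Box}Q$.
\end{lemma}

\begin{proof}
Let $\varepsilon\geq0$. We first show that $Q+\varepsilon\partial_u\partial_vQ$
has no zeros in $\HH^2$. We may assume that $Q$ has degree $d\geq1$ in $u$.
The coefficient of $u^d$ is the limit of $k^{-d}Q(k,v)$ as $k\to+\infty$,
so it has no zeros in $\HH$ by Hurwitz's theorem. By (F1),
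$\Rea(\partial_uQ/Q)>0$ on $\HH^2$. In particular $\partial_uQ$ has no
zeros there, and (F1) in the variable $v$ gives
\begin{align*}
\Rea\frac{Q+\varepsilon\partial_u\partial_vQ}{\partial_uQ}
=\Rea\frac{Q}{\partial_uQ}
+\varepsilon\Rea\frac{\partial_v\partial_uQ}{\partial_uQ}>0.
\end{align*}

Next, $e^{\varepsilon\partial_\eta}$ fixes $\xi$ and replaces $\eta$ by
$\eta+\varepsilon$. Thus $(e^{\varepsilon\partial_\eta}Q)(u,v)=Q(X_1,X_2)$,
where $X_1,X_2$ are the solutions of $(u-X)(v-X)=-\varepsilon$.
Let $u,v\in\HH$. If $\Rea X\leq0$, then $u-X$ and $v-X$ lie in $\HH$, so
their product is not in $(-\infty,0]$. Hence $X_1,X_2\in\HH$, and
$e^{\varepsilon\partial_\eta}Q$ has no zeros in $\HH^2$.

Both operators act on the finite-dimensional space of symmetric polynomials
of degree at most $\deg Q$. On this space the Lie product formula gives
\begin{align*}
e^{\Box}=\lim_{k\to\infty}
\Bigl(\bigl(1+k^{-1}\partial_u\partial_v\bigr)
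e^{(\mu-1)\partial_\eta/k}\Bigr)^k.
\end{align*}
Since $e^\Box$ is invertible, $e^\Box Q$ is not identically zero, and
Hurwitz's theorem completes the proof.
\end{proof}

For a symmetric power series $F(u,v)$, define
\begin{align}\label{eq:hat}
\widehat F(y,z)=\sum_{k\geq0}\frac{(yz)^k}{k!}(\Box^kF)(y,y).
\end{align}
The map $F\mapsto\widehat F$ preserves total degree, so it is well defined
on formal power series.

\begin{lemma}\label{lem:intertwine}
We have $\widehat{\mathscr R_\gamma F}=\mathscr D_\gamma\widehat F$, where
\begin{align*}
\mathscr D_\gamma=(\gamma+z\partial_z)(\gamma+\mu-1+y\partial_y)+y\partial_z.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $F$ is homogeneous of degree $d$. With
$s_k=(\Box^kF)(1,1)$, we have $\widehat F=\sum_ks_ky^{d-k}z^k/k!$.
If $G$ is homogeneous of degree $d-2$, then \eqref{eq:R} with $\gamma=1$
gives $\Box(\eta G)=\eta\Box G+(\mu+d-2)G$. Iterating,
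\begin{align*}
\Box^k(\eta G)=\eta\Box^kG+k(\mu+d-k-1)\Box^{k-1}G.
\end{align*}
With $G=\Box F$ this shows that
\begin{align*}
(\Box^k\mathscr R_\gamma F)(1,1)
&=\bigl(\gamma(\gamma+\mu-1+d)+k(\mu+d-k-1)\bigr)s_k+s_{k+1}\\
&=(\gamma+k)(\gamma+\mu-1+d-k)s_k+s_{k+1}.
\end{align*}
This is the coefficient of $y^{d-k}z^k/k!$ in $\mathscr D_\gamma\widehat F$.
\end{proof}

Let $\mathcal S$ be the set of functions $e^{2y+yz}p(y,z)$, where $p$ is a
polynomial with no zeros in $\HH^*\times\Hbar$.

\begin{lemma}\label{lem:start}
Let $F(u,v)=e^{u+v}q(u)q(v)$, where $q$ is a nonzero polynomial with all
its zeros in $(-\infty,0]$. Then $\widehat F\in\mathcal S$.
\end{lemma}

\begin{proof}
Put $Q(u,v)=q(u)q(v)$. By \eqref{eq:box},
$\Box(e^{u+v}Q)=e^{u+v}(\Box+\partial_u+\partial_v+1)Q$, and $\Box$
commutes with $\partial_u+\partial_v$. Hence $\widehat F=e^{2y+yz}p(y,z)$
with
\begin{align*}
p(y,z)=(e^{yz\Box}Q)(y+yz,\,y+yz).
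\end{align*}
Let $y\in\HH^*$. Then $p(y,0)=q(y)^2\neq0$. For $z\in\HH^*$, put
\begin{align*}
\delta=\sqrt y\sqrt z,\qquad w=\sqrt y/\sqrt z+\sqrt y\sqrt z,\qquad
Q_\delta(u,v)=Q(\delta u,\delta v).
\end{align*}
Then $\delta w=y+yz$, and $p(y,z)=(e^\Box Q_\delta)(w,w)$ by homogeneity.
Since $\Rea\delta\geq0$, the polynomial $Q_\delta$ has no zeros in $\HH^2$.
Both terms of $w$ lie in $\Hbar$. They are purely imaginary only if
$|\arg y-\arg z|=\pi$ and $|\arg y+\arg z|=\pi$, respectively, and these
equalities cannot hold together. So $w\in\HH$, and Lemma~\ref{lem:heat}
gives $p(y,z)\neq0$.
\end{proof}

The next lemma allows any real $\gamma>0$. This is what removes the
integrality condition.

\begin{lemma}\label{lem:preserve}
The set $\mathcal S$ is mapped into itself by $\partial_z$, and by
$\mathscr D_\gamma$ for every $\gamma>0$.
\end{lemma}

\begin{proof}
Let $V=e^{2y+yz}p\in\mathcal S$. Both operators preserve the form
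$e^{2y+yz}\times(\text{polynomial})$. Fix $y\in\HH^*$.

The zeros $z_i$ of $p(y,\cdot)$ have negative real part. For $z\in\Hbar$,
the quotient $\partial_zV/V=y+\sum_i1/(z-z_i)$ therefore has positive real
part, unless the sum is empty, in which case it equals $y$. So
$\partial_zV\in\mathcal S$.

Now put $V_1=(\gamma+\mu-1)V/y+\partial_yV$. For $z\in\Hbar$, (F1) gives
\begin{align*}
\Rea\frac{V_1}{V}
=\Rea\Bigl(\frac{\gamma+\mu-1}{y}+2+z+\frac{\partial_yp}{p}\Bigr)\geq2.
\end{align*}
Fix $z_0\in\Hbar$ and let $X(z)=V(y,z)+z_0V_1(y,z)$. For $z\in\Hbar$ the
quotient $X/V_1=V/V_1+z_0$ has positive real part. So $X$ is $e^{yz}$ times
a polynomial in $z$ without zeros in $\Hbar$, and $\Rea(X'/X)\geq0$ on
$\Hbar$ by (F1). Since
$\mathscr D_\gamma V/y=\gamma V_1+z\partial_zV_1+\partial_zV$, we have at
$z=z_0$
\begin{align*}
\frac{\mathscr D_\gamma V}{yX}=\gamma\frac{V_1}{X}+\frac{X'}{X}.
\end{align*}
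The right-hand side has positive real part. Hence
$(\mathscr D_\gamma V)(y,z_0)\neq0$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $F$ be as in Lemma~\ref{lem:start}, and let $\nu\in W_n$. Then
\begin{align*}
J(y):=\Box^n\bigl[(uv)^\nu F(yu,yv)\bigr]\big|_{u=v=1}\neq0
\qquad\text{for } y\in\HH^*.
\end{align*}
\end{proposition}

\begin{proof}
If $\nu>n-1$, we apply \eqref{eq:R} $n$ times and use
Lemma~\ref{lem:intertwine} to get
\begin{align*}
J(y)=(\mathscr R_{\nu-n+1}\cdots\mathscr R_\nu F)(y,y)
=(\mathscr D_{\nu-n+1}\cdots\mathscr D_\nu\widehat F)(y,0).
\end{align*}
If $\nu\in\{0,\ldots,n-1\}$, we apply \eqref{eq:R} only $\nu$ times. With
\eqref{eq:hat} this gives
\begin{align*}
J(y)=y^{2(n-\nu)}(\Box^{n-\nu}\mathscr R_1\cdots\mathscr R_\nu F)(y,y)
=y^{n-\nu}(\partial_z^{n-\nu}\mathscr D_1\cdots\mathscr D_\nu\widehat F)(y,0).
\end{align*}
In both cases every operator $\mathscr D_\gamma$ that occurs has
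$\gamma>0$. The claim follows from Lemmas~\ref{lem:start}
and~\ref{lem:preserve}.
\end{proof}

\subsection{A coefficient relation and proof of Theorem~\ref{thm:main}~(i)}

For the converse we use a three-term relation among the coefficients of
$\TT_{0,n}$.

\begin{lemma}\label{lem:three}
Let $\sigma>0$ and $\rho=a_1$. Write
$\TT_{0,n}=\sum_{j=0}^{2n}e_j(2y)^{2n-j}/(2n-j)!$. Then $e_0>0$ and
$e_1=2\nu e_0$. Moreover, for $0\leq j\leq2n-2$ and $r=2n-j$,
\begin{multline}\label{eq:three}
(r-1)(j+2)e_{j+2}
+\bigl(2(r-1)(j+1-\nu)-(j+1)(j-2\nu)\bigr)e_{j+1}\\
+2(j-2\nu)(r+g-1)e_j=0.
\end{multline}
\end{lemma}

\begin{proof}
Let $\mu=c+n$, and let $\langle\cdot\rangle$ denote the mean over
$-1<w<1$ with respect to the weight $(1-w^2)^{\mu-3/2}$. Then
$\langle(2w)^{2k}\rangle=(2k)!/(k!(\mu)_k)$.
By \eqref{eq:double}, $e^{2y}\TT_{0,n}$ is a positive constant times
$(\mathcal B_{c,n}F)(1,1)$ for $F=(uv)^\nu e^{y(u+v)}$. Since
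$F(1+u,1+v)=e^{2y}(1+\xi+\eta)^\nu e^{y\xi}$, the first equality in
\eqref{eq:bracket} shows that $\TT_{0,n}$ is a positive constant times
\begin{align*}
\bigl\langle[s^{2n}]\,(1+2ws+s^2)^\nu e^{2yws}\bigr\rangle.
\end{align*}
Write $\Gamma=(1+2ws+s^2)^\nu=\sum_j\Gamma_j(w)s^j$. Omitting the constant,
we have $e_j=\langle w^{2n-j}\Gamma_j\rangle$. The first two claims follow
from $\Gamma_0=1$ and $\Gamma_1=2\nu w$.

The identities $(1+2ws+s^2)\partial_s\Gamma=2\nu(w+s)\Gamma$ and
$(1-w^2)\partial_w\Gamma=(1+ws)\partial_s\Gamma-2\nu w\Gamma$ give the
usual Gegenbauer relations
\begin{gather}
(j+2)\Gamma_{j+2}+2(j+1-\nu)w\Gamma_{j+1}+(j-2\nu)\Gamma_j=0,
\label{eq:geg1}\\
(1-w^2)\Gamma_j'=(j+1)\Gamma_{j+1}+(j-2\nu)w\Gamma_j.\label{eq:geg2}
\end{gather}
Put $d_j=\langle w^{r-2}\Gamma_j\rangle$. Multiplying \eqref{eq:geg1} by
$w^{r-2}$ and taking means, we get
\begin{align*}
(j+2)e_{j+2}+2(j+1-\nu)e_{j+1}+(j-2\nu)d_j=0.
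\end{align*}
The derivative of $w^{r-1}(1-w^2)^{\mu-1/2}\Gamma_j$ has integral zero over
$(-1,1)$. By \eqref{eq:geg2}, this means that
\begin{align*}
(r-1)d_j+(j+1)e_{j+1}=(r+2\mu-2-j+2\nu)e_j=2(r+g-1)e_j.
\end{align*}
Eliminating $d_j$ gives \eqref{eq:three}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(i)}]
Here $\kappa=1$. Let $\nu\in W_n$ and $m\geq0$, and put $C=c+m$ and
$\mu=C+n>1$. The double sum in \eqref{eq:double} equals
\begin{align*}
\mathcal B_{C,n}\bigl[(uv)^\nu\Phi(yu)\Phi(yv)\bigr]\big|_{u=v=1},
\end{align*}
with $\Phi$ as in Lemma~\ref{lem:real}. By Lemma~\ref{lem:bracket} and
Proposition~\ref{prop:suff}, it has no zeros in $\HH^*$. This proves
\eqref{eq:strict}.

Now let $\nu\notin W_n$, and suppose that $\TT_{0,n}$ has no zeros in
$\HH$. By (F2), all $e_j$ are nonnegative. Since $e_1=2\nu e_0$, we have
$\nu\geq0$. So $\nu$ is a noninteger with $0<\nu<n-1$.
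By \eqref{eq:constant}, $\TT_{0,n}$ does not vanish at $y=0$. Hence
$e_j>0$ for every even $j$, again by (F2).

Take $j=\lceil2\nu\rceil$. Then $j\leq2n-2$, $r\geq2$ and $0\leq j-2\nu<1$.
The coefficient of $e_j$ in \eqref{eq:three} is nonnegative, and that of
$e_{j+2}$ is positive. The coefficient of $e_{j+1}$ is positive as well,
because
\begin{align*}
2(r-1)(j+1-\nu)\geq j+2>(j+1)(j-2\nu).
\end{align*}
Therefore $e_{j+1}=e_{j+2}=0$. One of these two indices is even, which is a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(ii)}\label{sec:ii}

The restriction on $\rho$ will come from the following lemma.

\begin{lemma}\label{lem:pringsheim}
Let $\nu\in\mathbb Z_{\geq0}$ and $\kappa>0$. If all Taylor coefficients at
$w=0$ of
\begin{align*}
H(w)=\tfrac12(1+w^2)^\nu\bigl((1+iw)^\kappa+(1-iw)^\kappa\bigr)
\end{align*}
are nonnegative, then $\kappa=1$.
\end{lemma}

\begin{proof}
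The function $H$ is holomorphic in the unit disk and near the real axis.
By Pringsheim's theorem its Taylor series converges everywhere. So $H$
extends to an entire function, and $H(w)\geq H(0)=1$ for $w>0$. Since
$H(w)=(1+w^2)^{\nu+\kappa/2}\cos(\kappa\arctan w)$ for real $w$, this forces
$\kappa\leq1$. Moreover,
$(1+iw)^\kappa=2H(w)(1+w^2)^{-\nu}-(1-iw)^\kappa$ extends meromorphically
to a neighborhood of $w=i$. Hence $\kappa$ is an integer.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(ii)}]
The sufficiency of \eqref{eq:shi} is Shi's result, and it also follows from
part (i). Conversely, suppose that no $\TT_{m,n}$ has a zero in $\HH$.
Their leading coefficients are positive and their degrees are even. By
(F2), every $e^{2y}\TT_{m,n}$ has nonnegative Taylor coefficients.

\smallskip\noindent\textbf{Step 1: $a_2>0$ and $\rho>0$.}
By \eqref{eq:operator},
\begin{align}\label{eq:linear}
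[y]\,e^{2y}\TT_{m,1}
=2\pi_{m+1}(0)\pi_{m+1}(1)-\pi_m(0)\pi_{m+2}(1)-\pi_{m+2}(0)\pi_m(1).
\end{align}
If $a_2=0$, then for $m=0$ this equals $-\pi_2(1)<0$. So $a_2>0$.
If $\rho=0$, then \eqref{eq:linear} is a positive multiple of
\begin{align*}
2a_2(a_1+a_2)\frac{1+\sigma(m+1)}{1+\sigma m}-(a_1+a_2)^2-a_2^2,
\end{align*}
which tends to $-a_1^2<0$ as $m\to\infty$. So $\rho>0$, and
Lemma~\ref{lem:double} applies with $g>0$.

\smallskip\noindent\textbf{Step 2: $\nu\in\mathbb Z_{\geq0}$.}
The constant term of \eqref{eq:double} and formula \eqref{eq:constant} give
$\binom\nu n\geq0$ for every $n\geq1$. This holds only if $\nu$ is a
nonnegative integer.

\smallskip\noindent\textbf{Step 3: $\kappa=1$.}
The coefficient of $y$ in \eqref{eq:double} gives
$B_{c+m,n}(\nu,\nu+\kappa)\geq0$ for all $m$ and $n$. From the definition
of $B_{C,n}$,
\begin{align*}
\lim_{C\to\infty}C^{2n}B_{C,n}(\nu,\nu+\kappa)
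=(-1)^n[t^{2n}](1-t)^\nu(1+t)^{\nu+\kappa}=[w^{2n}]H(w),
\end{align*}
with $H$ as in Lemma~\ref{lem:pringsheim}. Since $H$ is even and $H(0)=1$,
that lemma gives $\kappa=1$. Thus $\rho=a_1$ and
$a_2/a_1-1/\sigma=\nu\in\mathbb Z_{\geq0}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(iii)}\label{sec:iii}

\subsection{A half-plane lemma}

For $\sigma=0$ the generating function of $\mathcal P$ has a singularity
at a finite point, in general a branch point. We therefore need a criterion
for nonvanishing of Taylor coefficients that is not restricted to
polynomials. Let $\Omega=\{U:\Rea U>1/2\}$, the image of the unit disk
under $s\mapsto U=1/(1-s)$. Identity \eqref{eq:green} below is of
Littlewood--Paley type. It is related to the norm bound for composition
operators on the Hardy space of a half-plane \cite{EJ}.

\begin{lemma}\label{lem:green}
Let $G$ and $\Pi$ be holomorphic in a neighborhood of $\overline\Omega$.
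Suppose that $G$ has no zeros in $\overline\Omega$, that $h=G'/G$ and
$U^{-1/2}\Pi$ are bounded on $\overline\Omega$, and that
\begin{align*}
\Rea\Pi>0\ \text{ in }\Omega,\qquad
\Rea(\Pi h)\geq0\ \text{ on }\partial\Omega.
\end{align*}
Then all coefficients $c_n$ in the expansion
$(1-s)^{-1}G\bigl(1/(1-s)\bigr)=\sum_{n\geq0}c_ns^n$ are nonzero.
\end{lemma}

\begin{proof}
We have $c_0=G(1)\neq0$. Suppose that $c_n=0$ for some $n\geq1$, and put
\begin{align*}
F(U)=\frac1U\sum_{j=0}^{n-1}c_j\Bigl(1-\frac1U\Bigr)^j.
\end{align*}
This is a polynomial in $1/U$ of degree at most $n$ with no constant term.
It is not constant, since $F(1)=c_0$. As $c_n=0$, the difference $F-G$
vanishes to order at least $n+1$ at $U=1$. So
$F'-hF=(F-G)'-h(F-G)$ vanishes there to order at least $n$.

The rational function $F^*(U)=\overline{F(1-\overline U)}$ equals
$\overline{F(U)}$ on $\partial\Omega$. Its only pole is at $U=1$ and has
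order at most $n$. Hence $\Pi\,(F'-hF)F^*$ is holomorphic on
$\overline\Omega$, and it is $O(|U|^{-3/2})$ at infinity. By Cauchy's
theorem its integral along $\partial\Omega$ is zero, that is,
\begin{align}\label{eq:cauchy}
\int_{\partial\Omega}\Pi F'\,\overline F\,|dU|
=\int_{\partial\Omega}\Pi h\,|F|^2\,|dU|.
\end{align}
On the other hand, $\Pi F'\overline F=O(|U|^{-5/2})$ and
$\partial_{\overline U}(\Pi F'\overline F)=\Pi|F'|^2$. Green's formula on
large half-disks gives
\begin{align}\label{eq:green}
\int_{\partial\Omega}\Pi F'\,\overline F\,|dU|
=-2\iint_\Omega\Pi\,|F'|^2\,dA,
\end{align}
where $dA$ is area measure. The right-hand side of \eqref{eq:cauchy} has
nonnegative real part, while that of \eqref{eq:green} has negative real
part. This is a contradiction.
\end{proof}

\subsection{Boundary estimates and proof of Theorem~\ref{thm:main}~(iii)}

From now on $0<\kappa\leq1$, and $y\in\HH^*$ is fixed, with
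$\psi=\arg y$. For $s=t^2$ put
\begin{align*}
u=\frac1{1-t},\qquad v=\frac1{1+t},\qquad U=uv=\frac1{1-s}.
\end{align*}
If $U\in\overline\Omega$, then $|t|\leq1$ and $t\neq\pm1$, so
$u,v\in\overline\Omega$. Every symmetric holomorphic function of
$u,v\in\mathbb C\setminus(-\infty,0]$ is even in $t$, and hence is
holomorphic in $U$ near $\overline\Omega$. Primes will denote derivatives
with respect to $U$. For $t\neq0$,
\begin{align}\label{eq:uv}
u'=\frac{u^2}{U(u-v)}=1+\frac{t+t^{-1}}2,\qquad
v'=-\frac{v^2}{U(u-v)}=1-\frac{t+t^{-1}}2.
\end{align}
As $U\to\infty$ we may take $t\to1$. Then $u\to\infty$, $v\to1/2$, and
$u',v'$ stay bounded.

We shall use Lemma~\ref{lem:green} with
\begin{align*}
\Pi(U)=e^{-i(1-\kappa)\psi/2}\,U^{(1-\kappa)/2}.
\end{align*}
Since $|\arg\Pi|\leq(1-\kappa)\pi/2$ on $\overline\Omega$, we have
$\Rea\Pi>0$ there, and $U^{-1/2}\Pi$ is bounded.

\begin{lemma}\label{lem:sector}
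Let $U\in\partial\Omega$ and $\omega=\arg U$. Define the convex sectors
\begin{align*}
S=\Bigl\{w\neq0:\Bigl|\arg w-\frac\omega2\Bigr|\leq\frac\pi4\Bigr\},\qquad
S_1=\Bigl\{\zeta\neq0:\Bigl|\arg\zeta+\frac{(1-\kappa)\omega}2\Bigr|
\leq\frac{(1-\kappa)\pi}4\Bigr\}.
\end{align*}
Then $U,u,v\in S$ and $u',v'>0$. Moreover, $w^{\kappa-1}\in S_1$ for
$w\in S$, and
\begin{align}\label{eq:sector}
\Rea(\Pi y\zeta)\geq0,\qquad \Rea\frac{\Pi}{w+r/(y\zeta)}>0
\qquad(w\in S,\ \zeta\in S_1,\ r\geq0).
\end{align}
\end{lemma}

\begin{proof}
We may take $t=e^{i\vartheta}$ with $0<\vartheta<\pi$. Then
$\omega=\pi/2-\vartheta$ and
\begin{align*}
\arg u=\frac\pi2-\frac\vartheta2=\frac\omega2+\frac\pi4,\qquad
\arg v=-\frac\vartheta2=\frac\omega2-\frac\pi4.
\end{align*}
Also $|\omega|<\pi/2$, so $U\in S$. By \eqref{eq:uv},
$u'=1+\cos\vartheta$ and $v'=1-\cos\vartheta$ are positive. The statement
on $w^{\kappa-1}$ is clear. Finally, since $|\psi|\leq\pi/2$,
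\begin{align*}
|\arg(\Pi y\zeta)|
&\leq\frac{(1+\kappa)|\psi|}2+\frac{(1-\kappa)\pi}4\leq\frac\pi2,\\
|\arg(\Pi/w)|
&\leq\frac{(1-\kappa)|\psi|}2+\frac{\kappa|\omega|}2+\frac\pi4<\frac\pi2.
\end{align*}
So $w/\Pi+r/(\Pi y\zeta)$ has positive real part, and \eqref{eq:sector}
follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(iii)}]
Here $\kappa=a_1/\rho\in(0,1]$. Let $\Phi=e^yq$ be as in
Lemma~\ref{lem:real}, and let $-r_1,\ldots,-r_m\leq0$ be the zeros of $q$.
By \eqref{eq:operator} and the binomial series,
\begin{align*}
e^y\sum_{j\geq0}\frac{P_{m+j}}{\rho^{m+j}}\frac{t^j}{j!}
=\sum_{k\geq0}(g+\kappa k)_m\frac{y^k}{k!}(1-t)^{-g-m-\kappa k}
=u^{g+m}\Phi(yu^\kappa)
\end{align*}
for $|t|<1$. Multiplying this by the same series at $-t$, we obtain
\begin{align}\label{eq:f}
e^{2y}\TT_{m,n}=(-1)^n\rho^{2m+2n}[s^n]f,\qquad
f=U^{g+m}\Phi(yu^\kappa)\Phi(yv^\kappa).
\end{align}
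It remains to show that $[s^n]f\neq0$.

\smallskip\noindent\textbf{Case 1: $m\geq1$.}
Let $G=f/U$. For $U\in\overline\Omega$, the numbers $yu^\kappa$ and
$yv^\kappa$ are nonzero and have arguments in $(-\pi,\pi)$. Hence $G$ has
no zeros in $\overline\Omega$. Its logarithmic derivative is
\begin{align*}
h=\frac{g+m-1}{U}+\kappa\sum_{w\in\{u,v\}}w'
\Bigl(yw^{\kappa-1}+\sum_{i=1}^m\frac1{w+r_i/(yw^{\kappa-1})}\Bigr).
\end{align*}
The $i$th term of the inner sum equals $yw^{\kappa-1}/(yw^\kappa+r_i)$. So
$h$ stays bounded as $U\to\infty$, and hence it is bounded on
$\overline\Omega$. Since $g+m-1\geq0$, Lemma~\ref{lem:sector} shows that
every term of $\Pi h$ has nonnegative real part on $\partial\Omega$. By
Lemma~\ref{lem:green}, all Taylor coefficients of $f=UG$ are nonzero.

\smallskip\noindent\textbf{Case 2: $m=0$.}
Now $g-1$ may be negative, so we apply the lemma to $df/ds$. Put
$\phi=u^\kappa+v^\kappa$ and $\chi=U\phi'$. Then $f=U^ge^{y\phi}$ and
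\begin{align*}
\frac{df}{ds}=U^2f'=UG,\qquad G=U^ge^{y\phi}(g+y\chi).
\end{align*}
With $w_p=pu+(1-p)v$, formula \eqref{eq:uv} gives
\begin{align}\label{eq:chi}
\chi=\kappa\frac{u^{\kappa+1}-v^{\kappa+1}}{u-v}
=\kappa(\kappa+1)\int_0^1w_p^\kappa\,dp,\qquad
\chi'=\kappa^2(\kappa+1)\int_0^1w_p^{\kappa-1}w_p'\,dp.
\end{align}
For $U\in\overline\Omega$ we have $w_p\in\overline\Omega$, so
$\Rea\chi>0$. Hence $y\chi\notin(-\infty,0]$, and $G$ has no zeros in
$\overline\Omega$. Its logarithmic derivative is
\begin{align*}
h=\frac gU+\kappa y\bigl(u'u^{\kappa-1}+v'v^{\kappa-1}\bigr)
+\frac{y\chi'}{g+y\chi}.
\end{align*}
As $U\to\infty$, \eqref{eq:chi} shows that $\chi\to\infty$ while $\chi'$
stays bounded. So $h$ is bounded on $\overline\Omega$.

Let $U\in\partial\Omega$. By Lemma~\ref{lem:sector}, $w_p\in S$ and
$w_p'>0$. It follows from \eqref{eq:chi} and convexity that $\chi'\in S_1$
and $|\arg\chi-\kappa\omega/2|\leq\kappa\pi/4$. Therefore
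$\chi/\chi'\in S$. The last term of $h$ equals
\begin{align*}
\frac1{\chi/\chi'+g/(y\chi')},
\end{align*}
so \eqref{eq:sector} applies to it, as well as to the other terms. Thus
$\Rea(\Pi h)\geq0$ on $\partial\Omega$. By Lemma~\ref{lem:green},
$n[s^n]f=[s^{n-1}](df/ds)\neq0$ for every $n\geq1$.

In both cases \eqref{eq:f} gives $\TT_{m,n}\neq0$ at the arbitrary point
$y\in\HH^*$, which is \eqref{eq:strict}.
\end{proof}

In the remaining range $0<\rho<a_1$ we have $\kappa>1$. The factors
$yu^\kappa+r_i$ can then vanish inside $\Omega$, and Lemma~\ref{lem:green}
no longer applies.

\section*{Declaration of Generative AI}
This paper was written by an AI model. None of the proofs depends on
machine computation.

\end{document}
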